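\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
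\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\AAs}{\mathcal{AA}ss}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Homotopy anti-associative algebras]{The minimal model of the anti-associative operad and of operads of nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The operad of anti-associative algebras is one of the simplest quadratic operads that are not Koszul. Markl and Remm computed the beginning of its minimal model in 2009. We determine the whole model: the generators are indexed by explicit planar forests, their numbers are given in closed form, and the differential is given by an explicit finite recursion. The deformation complex of an anti-associative algebra is thereby obtained in all degrees. These results come from a structure theorem for bar homology which applies to every finite type operad concentrated in weights at most two and to every truncation of a finitely generated Koszul operad. In particular, it gives the minimal models for nilpotent Lie algebras and nilpotent associative algebras of any fixed class.
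\end{abstract}

\subjclass[2020]{18M70, 17A30, 17B30, 16E40}

\keywords{anti-associative algebra, bar construction, deformation complex, homotopy cooperad, minimal model, nilpotent algebra, operad}

\maketitle

\tableofcontents

\section*{Introduction}

The homotopy theory and the deformation theory of a type of algebras are both encoded in the minimal model of its operad \cite{Mar96}. The generators of this model are the operations of the algebras up to homotopy. They also index the components of the deformation complex, whose $L_\infty$-structure is read off from the differential of the model \cite{VdL02,MV09}.

For a Koszul operad, the minimal model is supplied by quadratic duality \cite{GK94}. Otherwise it has to be found case by case, as Drummond-Cole and Vallette did for the Batalin--Vilkovisky operad \cite{DCV13}. The main task is to compute the homology of the bar construction in all arities. The Gr\"obner basis method of Dotsenko and Khoroshkin \cite{DK13} replaces the bar construction by a smaller complex, but that complex may still have a nonzero differential.

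In this paper we carry out this task for anti-associative algebras, and more generally for two large classes of nilpotent operads.

An algebra is \emph{anti-associative} if it satisfies
\[
(ab)c+a(bc)=0.
\]
Such algebras occur in the work of Okubo and Kamiya \cite{OK97}; see \cite{Rem22} for a recent account. Their nonsymmetric operad $\AAs$ has total dimension three and is its own quadratic dual, but it is not Koszul. Markl and Remm \cite{MR15} took it as their test case for deformation theory over a non-Koszul operad. They found that its minimal model has one generator in each of the arities $2$ and $3$, none in arity $4$, and four in arity $5$, and they wrote down the corresponding part of the deformation complex. They also expressed the Euler characteristic of the space of generators in each arity through an inverse power series. The rest of the model was left open. Later papers \cite{MR11,DMR20} study the failure of Koszulness for the $n$-ary analogues of $\AAs$, but do not determine their minimal models.

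The same question arises for algebras of a fixed nilpotency class. Goze and Remm \cite{GR15} studied deformations of $r$-step nilpotent Lie algebras. The operad is Koszul for $r=2$, whereas for $r\geqslant3$ it is not even quadratic.

Our answer has the following form. Let $\cP$ be an operad concentrated in weights at most $c$, and assume that $c=2$ or that $\cP$ is a truncation of a Koszul operad. Let $\cQ$ be its quadratic dual, suitably suspended, and let $\cK$ be the kernel of the first map in the Koszul complex. Then the linear dual of the bar homology of $\cP$ is
\[
\cQ\circ\cF(\cK),
\]
where $\cF(\cK)$ is the free operad on $\cK$ (Theorem~\ref{Thm: homology}). The proof produces an explicit contraction, and hence the differential of the minimal model (Theorem~\ref{Thm: minimal model}).

For $\cP=\AAs$ the collection $\cK$ has dimension twenty. If $b_{n,k}$ denotes the number of generators of arity $n$ and degree $n-2-k$, we obtain (Theorem~\ref{Thm: anti})
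\[
t+\sum_{n\geqslant2,\ k\geqslant0}b_{n,k}t^nu^k=G+G^2+G^3,\qquad
G=t+u\,(4G^5+6G^6+6G^7+3G^8+G^9).
\]
These numbers cannot be read off from Euler characteristics. In arity $9$, for instance, there are $80$ generators of degree $5$ and $25$ of degree $6$.

\medskip

The structure theorem has precursors in ring theory. It is an operadic counterpart of Golod's resolution \cite{Gol62}, and above all of L\"ofwall's description of the Yoneda algebra of a local ring whose maximal ideal has cube zero \cite{Lof86}. The hypothesis we use is modelled on the almost Koszul algebras of Brenner, Butler and King \cite{BBK02}, whose terminology we borrow. Since the composite product of collections is not linear in its second argument, we do not splice resolutions as one does for rings. Instead we construct the expected answer as a left module over the dual of the bar construction, and compare the two by induction on the arity. The passage from a contraction to a minimal model is a form of homotopy transfer for cooperads \cite{DCV13}.

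Two limitations should be stated. The differential is given by a recursion and not by a closed formula. Also, the theorem requires $\cP$ itself to be nilpotent. It covers the non-Koszul totally associative $n$-ary operads of \cite{MR15}, but not their partially associative duals for $n\geqslant3$.

\medskip

Section~\ref{Sec: prelim} fixes notation and contains the lemmas on contractions. The bar homology is computed in Section~\ref{Sec: homology}, and the minimal model is constructed in Section~\ref{Sec: model}. Section~\ref{Sec: anti} makes all the data explicit for anti-associative algebras, and Section~\ref{Sec: others} treats the other examples. Section~\ref{Sec: def} describes the deformation complex.

The ground field $\bfk$ has characteristic $0$. Our reference for operads is \cite{LV12}.

\section{Preliminaries}\label{Sec: prelim}

\subsection{Collections and minimal models}

Differentials have degree $-1$, signs follow the Koszul rule, and $s$ denotes the suspension. Sections~\ref{Sec: prelim}--\ref{Sec: model} apply to both symmetric and nonsymmetric operads. In the symmetric case all maps and splittings are equivariant.

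A \emph{collection} $\cM=\{\cM(n)\}_{n\geqslant1}$ always has finite-dimensional components, and $\cM^*$ is its aritywise dual. The composite product is written $\circ$ and its unit $\cI$. Composition of maps is written by juxtaposition. We use the K\"unneth formula $\rH(\cM\circ\cN)\cong\rH(\cM)\circ\rH(\cN)$ freely.

If $\cM(1)=\bfk$, we write $\cM=\cI\oplus\ov{\cM}$, where $\ov\cM$ is the part of arity at least $2$. All operads considered, except endomorphism operads, are of this form. For $\cX(1)=0$, the free operad $\cF(\cX)$ is spanned by trees with vertices labelled by $\cX$. Separating the root vertex gives
\begin{equation}\label{Eq: root}
\ov{\cF(\cX)}=\cX\circ\cF(\cX).
\end{equation}

\begin{defn}
A \emph{minimal model} of an operad $\cP$ is a quasi-isomorphism of dg operads $(\cF(\cM),\partial)\to\cP$ such that $\cM(1)=0$ and $\partial(\cM)$ lies in the span of trees with at least two vertices.
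\end{defn}

A minimal model is unique up to isomorphism \cite{Mar96}. Giving its differential amounts to giving a homotopy cooperad structure on $\cI\oplus s\cM$ \cite{VdL02,DCV13}.

\subsection{Contractions}

\begin{defn}
A \emph{contraction} of a complex $(M,d)$ onto a complex $N$ is a triple $(i,p,h)$, where $i:N\to M$ and $p:M\to N$ are chain maps and $h:M\to M$ has degree $1$, such that
\[
pi=\id,\qquad \id-ip=dh+hd,\qquad ph=0,\qquad hi=0,\qquad h^2=0.
\]
\end{defn}

These identities imply $hdh=h$. Every surjective quasi-isomorphism is the map $p$ of some contraction. Contractions $(i_1,p_1,h_1)$ of $M$ onto $N$ and $(i_2,p_2,h_2)$ of $N$ onto $L$ compose to the contraction $(i_1i_2,\ p_2p_1,\ h_1+i_1h_2p_1)$.

\begin{lem}\label{Lem: tensor}
Let $\cX$ and $\cN$ have zero differential, with $\cX(1)=0$. Suppose that a contraction $(i,p,h)$ of $\cM$ onto $\cN$ is given in arities less than $n$. Then $(\id\circ i,\ \id\circ p,\ H)$ is a contraction of $(\cX\circ\cM)(n)$ onto $(\cX\circ\cN)(n)$, for the map $H$ defined in the proof.
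\end{lem}

\begin{proof}
Since $\cX(1)=0$, only components of $\cM$ of arity less than $n$ occur. In those arities $\cM=i\cN\oplus\Ker\,p$ as complexes. This decomposes $(\cX\circ\cM)(n)$ according to the number $\nu$ of factors lying in $\Ker\,p$.

Let $\tilde h$ be the sum of the maps that apply $h$ to one factor $\cM$. It preserves $\nu$, satisfies $\tilde h^2=0$, and $d\tilde h+\tilde hd$ is multiplication by $\nu$. Put $H=\tilde h/\nu$ for $\nu\geqslant1$ and $H=0$ for $\nu=0$. The five identities follow.
\end{proof}

\begin{lem}\label{Lem: perturbation}
Let $(i,p,h)$ be a contraction of $(M,d)$ onto $(N,0)$. Let $\delta$ be a map of degree $-1$ such that $(d+\delta)^2=0$ and $h\delta$ is nilpotent. Suppose that $p\delta=\delta_Np$ for some $\delta_N:N\to N$. Put $\Theta=\sum_{k\geqslant0}(-h\delta)^k$. Then $(\Theta i,\ p,\ \Theta h)$ is a contraction of $(M,d+\delta)$ onto $(N,\delta_N)$.
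\end{lem}

\begin{proof}
The perturbation lemma \cite{Gug72,Cra04} says that
\[
\Big(\Theta i,\ \sum_{k\geqslant0}p(-\delta h)^k,\ \Theta h\Big)
\]
is a contraction of $(M,d+\delta)$ onto $(N,p\delta\Theta i)$. Here $p\delta h=\delta_Nph=0$. Hence the new projection is $p$, and the new differential on $N$ is $p\delta i=\delta_N$.
\end{proof}

\subsection{Nilpotent operads and their duals}\label{Subsec: dual}

Fix $c\geqslant2$. An \emph{operad of weight at most $c$} is a graded operad with zero differential, together with a decomposition
\[
\cP=\cP^{(0)}\oplus\cP^{(1)}\oplus\dots\oplus\cP^{(c)},\qquad \cP^{(0)}=\cI,
\]
for which compositions add weights.

\begin{exam}
The nonsymmetric operad $\AAs$ is generated by a binary operation $\mu$ of degree $0$ and weight $1$, with the relation $\mu\circ_1\mu+\mu\circ_2\mu=0$. The five bracketings of four letters form a pentagon, and the sign changes along each edge. They therefore vanish, so $\AAs$ has weight at most $2$. It is one-dimensional in arities $1$, $2$ and $3$.
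\end{exam}

The \emph{dual dg operad} of $\cP$ is the linear dual of its bar construction,
\[
\cD=(\rB\cP)^*=\Omega(\cP^*)=(\cF(\cX),d),\qquad
\cX=\bigoplus_{j=1}^c\cX_j,\qquad \cX_j=s^{-1}(\cP^{(j)})^*.
\]
For $x\in\cX_j$, the element $dx$ is a sum of two-vertex trees with labels in $\cX_a$ and $\cX_b$, where $a+b=j$. In particular:
\begin{equation}\label{Eq: top}
\text{no label from $\cX_c$ occurs in $d(\cX)$.}
\end{equation}

We give $\cX_j$ weight $j$ and \emph{syzygy degree} $j-1$, and extend both gradings additively to trees. The number of vertices of a tree is then its weight minus its syzygy degree. The differential preserves the weight and lowers the syzygy degree by one. The homology in syzygy degree zero is the operad
\[
\cQ=\cF(\cX_1)/(d\cX_2),
\]
and there is a morphism of dg operads $\cD\to\cQ$ killing $\cX_j$ for $j\geqslant2$.

If $\cP$ is quadratic, $\cQ$ is its Koszul dual operad up to operadic suspension. The definitions of $\cD$ and $\cQ$ also make sense without a bound on the weight. A quadratic operad is Koszul if and only if $\cD\to\cQ$ is a quasi-isomorphism; this is the linear dual of the criterion in \cite[Section~7.4]{LV12}.

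\section{The homology of the dual dg operad}\label{Sec: homology}

In this section we construct a left $\cD$-module $\cE$ with zero differential and contract $\cD$ onto it.

For a left $\cD$-module $\cM$, use \eqref{Eq: root} to define
\[
\delta_\cM:\ \cX\circ\cM\xrightarrow{\ d\circ\id\ }(\cX\circ\cD)\circ\cM\cong\cX\circ(\cD\circ\cM)\longrightarrow\cX\circ\cM .
\]
Thus $\delta_\cM$ splits the label $x\in\cX$ into two vertices, keeps the root, and lets the other vertex act on $\cM$. It is natural in $\cM$, and it sends $\cX_j\circ\cM$ into $\bigoplus_{a<j}\cX_a\circ\cM$. By the Leibniz rule,
\begin{equation}\label{Eq: Dbar}
(\ov\cD,d)=(\cX\circ\cD,\ d'+\delta_\cD),
\end{equation}
where $d'$ differentiates only the factors $\cD$.

For $\cM=\cQ$ only $\cX_1$ acts nontrivially. We obtain the Koszul complex
\begin{equation}\label{Eq: Koszul}
\cX_c\circ\cQ\xrightarrow{\delta_\cQ}\cX_{c-1}\circ\cQ\xrightarrow{\delta_\cQ}\cdots\xrightarrow{\delta_\cQ}\cX_1\circ\cQ\xrightarrow{\ \gamma\ }\ov\cQ\longrightarrow0,
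\end{equation}
where $\gamma$ is composition in $\cQ$.

\begin{defn}
The operad $\cP$ is \emph{almost Koszul} if \eqref{Eq: Koszul} is exact at every term other than $\cX_c\circ\cQ$. We put
\[
\cK=\Ker(\delta_\cQ:\cX_c\circ\cQ\to\cX_{c-1}\circ\cQ).
\]
\end{defn}

The collection $\cK$ has syzygy degree $c-1$, and $\cK(1)=0$.

\begin{prop}\label{Prop: almost}
The following operads are almost Koszul:
\begin{itemize}
\item[(i)] every operad of weight at most $2$;
\item[(ii)] the truncation $\cR/\cR^{(>c)}$, for $c\geqslant2$, of every Koszul operad $\cR$ generated by finitely many operations of arity at least $2$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We must show that $\gamma$ identifies $\ov\cQ$ with the cokernel of $\cX_2\circ\cQ\to\cX_1\circ\cQ$. By \eqref{Eq: root}, $\ov\cQ$ is the quotient of $\cX_1\circ\cF(\cX_1)$ by the ideal $(d\cX_2)$. This ideal is spanned by trees into which one element of $d\cX_2$ has been inserted. Those with the insertion away from the root span the kernel of $\cX_1\circ\cF(\cX_1)\to\cX_1\circ\cQ$. Those with the insertion at the root have images spanning $\delta_\cQ(\cX_2\circ\cQ)$. This proves (i).

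(ii) Let $\cD'=\cF(\cX')$ be the dual dg operad of $\cR$. Since $c\geqslant2$, the operad $\cQ$ is the same for $\cR$ and for its truncation. The projection $\ov{\cD'}\to\ov\cQ$ is a quasi-isomorphism, and it factors as
\[
\cX'\circ\cD'\longrightarrow(\cX'\circ\cQ,\delta_\cQ)\xrightarrow{\ \gamma\ }\ov\cQ,
\]
where $\gamma$ is extended by zero. Filter the first two complexes by the weight of the root. The filtration is finite in each arity, and the first arrow is a quasi-isomorphism on the associated graded by the K\"unneth formula. So the first arrow is a quasi-isomorphism, and therefore $\gamma$ is one too.

Thus the sequence $\cdots\to\cX'_2\circ\cQ\to\cX'_1\circ\cQ\to\ov\cQ\to0$ is exact. Removing the terms of index greater than $c$ gives \eqref{Eq: Koszul}.
\end{proof}

From now on $\cP$ is almost Koszul. Choose a retraction $\kappa:\cX_c\circ\cQ\to\cK$, and extend $\gamma$ and $\kappa$ by zero to $\cX\circ\cQ$. Then
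\[
\pi=(\gamma,\kappa):(\cX\circ\cQ,\delta_\cQ)\longrightarrow(\ov\cQ\oplus\cK,0)
\]
is a surjective quasi-isomorphism. Complete it to a contraction $(\sigma,\pi,\eta)$. We take all these maps to preserve the weight, with $\sigma$ preserving the syzygy degree and $\eta$ raising it by one. No further choices will be made.

Put
\[
\cG=\cF(\cK),\qquad \cE=\cQ\circ\cG,
\]
with zero differential. As $\ov\cG=\cK\circ\cG$, we have
\begin{equation}\label{Eq: Ebar}
\ov\cE=(\ov\cQ\circ\cG)\oplus\ov\cG=(\ov\cQ\oplus\cK)\circ\cG.
\end{equation}
Let the generators of $\cD$ act on $\cE$ by
\begin{equation}\label{Eq: action}
\cX\circ\cE=(\cX\circ\cQ)\circ\cG\xrightarrow{\ \pi\circ\id\ }(\ov\cQ\oplus\cK)\circ\cG=\ov\cE.
\end{equation}
For $j<c$, this is the action of $\cX_j$ through $\cD\to\cQ$ on the free left $\cQ$-module $\cQ\circ\cG$. An element of $\cX_c$ acts by creating a new root vertex in $\cG$.

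\begin{lem}\label{Lem: module}
Formula \eqref{Eq: action} makes $\cE$ a left dg $\cD$-module. Under the identification $\cX\circ\cE=(\cX\circ\cQ)\circ\cG$, we have $\delta_\cE=\delta_\cQ\circ\id$.
\end{lem}

\begin{proof}
As a graded operad $\cD$ is free, so \eqref{Eq: action} extends uniquely to a left action. Compatibility with the differentials means that $dx$ acts by zero for each $x\in\cX$. By \eqref{Eq: top}, $dx$ acts through its image in $\cQ$, which is zero.

Again by \eqref{Eq: top}, the definition of $\delta_\cE$ involves only the actions of the $\cX_b$ with $b<c$. These factor through $\cQ$, which gives the second assertion.
\end{proof}

Acting on $\cI\subset\cE$ defines a morphism of left dg $\cD$-modules
\[
p:\cD=\cD\circ\cI\longrightarrow\cE.
\]

\begin{thm}\label{Thm: homology}
For an almost Koszul operad $\cP$, the map $p$ is part of a contraction $(i,p,h)$ of $\cD$ onto $\cE$, given by the recursion \eqref{Eq: recursion} below. In particular, there is an isomorphism of collections
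\[
\rH(\rB\cP)^*\cong\cQ\circ\cF(\cK)
\]
preserving the homological degree, the weight and the syzygy degree.
\end{thm}

\begin{proof}
We use induction on the arity. In arity $1$, the map $p$ is the identity of $\bfk$, and we take $i=\id$ and $h=0$. Let $n\geqslant2$, and suppose that $i$ and $h$ have been defined in smaller arities.

Lemma~\ref{Lem: tensor} gives a contraction $(\id\circ i,\ \id\circ p,\ H)$ of $((\cX\circ\cD)(n),d')$ onto $((\cX\circ\cE)(n),0)$. We perturb it by $\delta_\cD$. The map $H$ preserves the weight of the root, while $\delta_\cD$ lowers it, so $(H\delta_\cD)^c=0$. Since $p$ is a morphism of left modules,
\[
(\id\circ p)\,\delta_\cD=\delta_\cE\,(\id\circ p).
\]
Put $\Theta=\sum_{k=0}^{c-1}(-H\delta_\cD)^k$. By Lemma~\ref{Lem: perturbation} and \eqref{Eq: Dbar}, the triple
\[
\big(\Theta\,(\id\circ i),\ \id\circ p,\ \Theta H\big)
\]
is a contraction of $(\cD(n),d)$ onto $((\cX\circ\cE)(n),\delta_\cE)$.

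By Lemma~\ref{Lem: module} and \eqref{Eq: Ebar}, the triple $(\sigma\circ\id,\ \pi\circ\id,\ \eta\circ\id)$ is a contraction of the latter complex onto $\cE(n)$. Here we use that $\circ$ is linear in its first argument.

Compose these two contractions. The resulting projection is $(\pi\circ\id)(\id\circ p)$. This equals $p$ in arity $n$, because $p$ is a morphism of left modules and $\pi\circ\id$ is the action \eqref{Eq: action}. The other two maps are
\begin{equation}\label{Eq: recursion}
\begin{aligned}
i&=\Theta\,(\id\circ i)(\sigma\circ\id),\\
h&=\Theta H+\Theta\,(\id\circ i)(\eta\circ\id)(\id\circ p).
\end{aligned}
\end{equation}
The right-hand sides involve $i$ and $h$ only in arities less than $n$. This completes the induction.

The same induction shows that all three maps preserve the weight, that $i$ and $p$ preserve the syzygy degree, and that $h$ raises it by one.
\end{proof}

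\section{The minimal model}\label{Sec: model}

We now convert the contraction of Theorem~\ref{Thm: homology} into a minimal model. Put
\[
\cW=s^{-1}\ov\cD^{\,*},\qquad \cM=s^{-1}\ov\cE^{\,*}.
\]
The bar-cobar construction of $\cP$ is $\Omega\rB\cP=(\cF(\cW),d_1+d_2)$. Here $d_1$ is induced by the differential of $\cD$, and $d_2$ is dual to the partial compositions of $\cD$: it cuts a tree along one internal edge in all possible ways.

Transposing and desuspending $(i,p,h)$ gives a contraction $(\iota,\varpi,\chi)$ of $(\cW,d_1)$ onto $(\cM,0)$. Up to the signs of these two operations, $\iota$, $\varpi$ and $\chi$ are the transposes of $p$, $i$ and $h$ respectively. Define a morphism of graded operads $f:\cF(\cW)\to\cF(\cM)$ and a derivation $\partial$ of $\cF(\cM)$ by
\begin{equation}\label{Eq: differential}
f(w)=\varpi(w)-f(d_2\chi w),\qquad \partial(m)=f(d_2\iota m)
\end{equation}
for $w\in\cW$ and $m\in\cM$. The first formula is a recursion on the arity, since both labels of each tree in $d_2\chi w$ have smaller arity than $w$.

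\begin{thm}\label{Thm: minimal model}
Let $\cP$ be almost Koszul. Then $(\cF(\cM),\partial)$, where
\[
\cM=s^{-1}\big(\,\ov{\cQ\circ\cF(\cK)}\,\big)^*
\]
and $\partial$ is given by \eqref{Eq: recursion} and \eqref{Eq: differential}, is the minimal model of $\cP$.
\end{thm}

To prove this, we identify $\cF(\cM)$ with a quotient of $\Omega\rB\cP$. Write $D=d_1+d_2$.

\begin{lem}\label{Lem: kernel}
The morphism $f$ is surjective, and its kernel is the dg ideal $\cJ$ generated by $\chi\cW$ and $D\chi\cW$.
\end{lem}

\begin{proof}
The identities of a contraction give $f(\iota m)=m$ and $f(\chi w)=0$. Since $\varpi d_1=0$ and $\chi d_1\chi=\chi$, we also have $f(d_1\chi w)=-f(d_2\chi w)$, that is, $f(D\chi w)=0$. So $f$ vanishes on $\cJ$ and restricts to an isomorphism $\cF(\iota\cM)\to\cF(\cM)$.

Now $\cW=\iota\cM+\chi\cW+d_1\chi\cW$, and $D\chi w-d_1\chi w$ is composed of generators of smaller arity. By induction on the arity, $\iota\cM$, $\chi\cW$ and $D\chi\cW$ generate $\cF(\cW)$. Hence $\cF(\cW)=\cF(\iota\cM)+\cJ$, and the lemma follows.
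\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: minimal model}]
By Lemma~\ref{Lem: kernel}, $D$ induces a differential on $\cF(\cM)$. Since $d_1\iota=0$, it sends $m$ to $f(D\iota m)=f(d_2\iota m)$, so it equals $\partial$. Thus $\partial^2=0$, the map $f$ is a morphism of dg operads, and $\partial(\cM)$ lies in the span of trees with at least two vertices.

Filter both free operads by the number of vertices. The filtrations are finite in each arity. The associated graded map of $f$ is
\[
\cF(\varpi):(\cF(\cW),d_1)\to(\cF(\cM),0),
\]
which is a quasi-isomorphism by the K\"unneth formula. Hence $f$ is a quasi-isomorphism.

The counit $\varepsilon:\Omega\rB\cP\to\cP$ is a quasi-isomorphism \cite[Section~6.6]{LV12}. It vanishes on the elements of $\cW$ given by trees of $\rB\cP$ with at least two vertices. The map $h$ preserves the weight and raises the syzygy degree by one, so it lowers the number of vertices by one. Its transpose $\chi$ therefore raises that number by one, and $\varepsilon(\chi\cW)=0$. Since $\varepsilon$ is a morphism of dg operads, it vanishes on $\cJ$. It thus factors through $f$, and the induced map $(\cF(\cM),\partial)\to\cP$ is a quasi-isomorphism.
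\end{proof}

We next count the generators. For a collection $\cN$, put $g_\cN(t)=\sum_n\dim\cN(n)\,t^n$ in the nonsymmetric case, and replace $t^n$ by $t^n/n!$ in the symmetric case. Let $F(t,u)$ be the corresponding series of $\cE$, with the part of syzygy degree $k(c-1)$ multiplied by $u^k$. Thus $F(t,u)-t$ counts the generators of the minimal model. Finally, put
\[
\varphi(t)=\sum_{j=0}^c(-1)^jg_{\cP^{(j)}}(t).
\]

\begin{cor}\label{Cor: series}
For an almost Koszul operad,
\[
F=g_\cQ(G),\qquad G=t+u\,g_\cK(G),\qquad g_\cK(t)=(-1)^c\big(\varphi(g_\cQ(t))-t\big).
\]
If $\cP$ is generated by binary operations of degree $0$ and weight $1$, the generators counted by $t^nu^k$ have degree $n-2-k(c-1)$.
\end{cor}

\begin{proof}
The first two equations express $\cE=\cQ\circ\cG$ and $\cG=\cI\oplus\cK\circ\cG$. The third is the alternating sum of dimensions in \eqref{Eq: Koszul}.

In the binary case, a tree of arity $n$ and syzygy degree $k(c-1)$ has $n-1-k(c-1)$ vertices. This number is its degree in $\rB\cP$, and desuspension lowers the degree by one.
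\end{proof}

In particular, the Ginzburg--Kapranov equation \cite{GK94}, in general only a necessary condition for Koszulness, is sufficient in weight two.

\begin{cor}
A quadratic operad with $\cP^{(3)}=0$ is Koszul if and only if $\varphi(g_\cQ(t))=t$. If it is not Koszul, its bar homology is nonzero in every syzygy degree.
\end{cor}

\begin{proof}
Apply Proposition~\ref{Prop: almost}(i). By Theorem~\ref{Thm: homology}, Koszulness is equivalent to $\cK=0$, and by Corollary~\ref{Cor: series} so is the equation. If $\cK\neq0$, then $\cF(\cK)$ contains nonzero trees with any number of vertices.
\end{proof}

\section{Homotopy anti-associative algebras}\label{Sec: anti}

In this section $\cP=\AAs$ and $c=2$. We work with nonsymmetric operads; the symmetric model is obtained by tensoring arity $n$ with $\bfk[S_n]$. We first write down $\cK$ and $(\sigma,\pi,\eta)$, so that no choice remains in the construction.

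Operadic suspension is compatible with the composite product and changes neither the arity nor the syzygy degree. We may therefore give these data after suspending $\cD$. It then becomes
\[
\cF(m_2,m_3),\qquad |m_2|=0,\quad |m_3|=1,\qquad dm_3=m_2\circ_1m_2+m_2\circ_2m_2,
\]
and $\cQ$ becomes $\AAs$. This is the self-duality of $\AAs$ \cite{MR15}.

So $\cQ$ has a basis $e_1,e_2,e_3$, with $e_a$ of arity $a$, and the only nonzero products of basis elements are
\[
e_1e_1=e_2,\qquad e_2e_1=e_3,\qquad e_1e_2=-e_3.
\]
For $x,y,z\in\{1,2,3\}$, write $[xy]=m_2(e_x,e_y)$ and $[xyz]=m_3(e_x,e_y,e_z)$. These form bases of $\cX_1\circ\cQ$ and $\cX_2\circ\cQ$. The map $\delta=\delta_\cQ$ sends $[xyz]$ to $m_2(e_xe_y,e_z)+m_2(e_x,e_ye_z)$. Its nonzero values on the basis are
\begin{gather*}
\delta[111]=[21]+[12],\\
\delta[211]=[31]+[22],\qquad \delta[121]=[13]-[31],\qquad \delta[112]=[22]-[13],\\
\delta[311]=-\delta[122]=[32],\qquad \delta[113]=\delta[221]=[23],\qquad \delta[212]=[32]-[23],\\
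\delta[213]=\delta[321]=-\delta[123]=-\delta[312]=[33].
\end{gather*}
The images of the seven elements
\begin{equation}\label{Eq: seven}
[111],\ [211],\ [121],\ [112],\ [311],\ [113],\ [213]
\end{equation}
form a basis of the image of $\delta$. Hence $\cK$ has dimension $27-7=20$, with the following basis.
\begin{equation}\label{Eq: K}
\begin{array}{c|l}
\text{arity}&\text{basis elements}\\ \hline
5&[131],\quad [221]-[113],\quad [122]+[311],\quad [212]-[311]+[113]\\
6&[132],\quad [231],\quad [222],\\
 &[123]+[213],\quad [321]-[213],\quad [312]+[213]\\
7&[133],\quad [313],\quad [331],\quad [223],\quad [232],\quad [322]\\
8&[233],\quad [323],\quad [332]\\
9&[333]
\end{array}
\end{equation}

Let $\kappa$ be the projection onto $\cK$ along the span of \eqref{Eq: seven}. Let $\sigma$ be the inclusion on $\cK$, and put $\sigma(e_2)=[11]$ and $\sigma(e_3)=[21]$. Let $\eta$ vanish on $\cX_2\circ\cQ$, on $[11]$ and on $[21]$, and put
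\begin{align*}
\eta[12]&=[111],& \eta[31]&=\tfrac12\big([211]-[121]-[112]\big),\\
\eta[32]&=[311],& \eta[22]&=\tfrac12\big([211]+[121]+[112]\big),\\
\eta[23]&=[113],& \eta[13]&=\tfrac12\big([211]+[121]-[112]\big),\\
\eta[33]&=[213].
\end{align*}
On the image of $\delta$, the map $\eta$ is inverse to the restriction of $\delta$ to the span of \eqref{Eq: seven}. It follows that $(\sigma,\pi,\eta)$ is a contraction.

\begin{defn}
An \emph{admissible forest} is an ordered list of one, two or three planar rooted trees, each vertex of which is labelled by an element of \eqref{Eq: K} of the same arity. The tree with one leaf and no vertex is allowed. Let $b_{n,k}$ be the number of admissible forests with $n$ leaves and $k$ vertices.
\end{defn}

\begin{thm}\label{Thm: anti}
The minimal model $\AAs_\infty$ of $\AAs$ has one generator for each admissible forest with $n\geqslant2$ leaves. If the forest has $k$ vertices, the generator has arity $n$ and degree $n-2-k$. The differential is given by \eqref{Eq: recursion} and \eqref{Eq: differential}. We have
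\[
\sum_{n\geqslant1,\ k\geqslant0}b_{n,k}t^nu^k=G+G^2+G^3,\qquad G=t+u\,(4G^5+6G^6+6G^7+3G^8+G^9).
\]
For $k\geqslant1$,
\begin{equation}\label{Eq: betti}
b_{n,k}=\frac1k\binom{n+k-1}{k-1}\,[t^{\,n-4k-1}]\ (1+2t+3t^2)(4+6t+6t^2+3t^3+t^4)^k,
\end{equation}
where $[t^m]$ extracts the coefficient of $t^m$. For every $k\geqslant0$, the number $b_{n,k}$ is nonzero exactly when $4k+1\leqslant n\leqslant8k+3$.
\end{thm}

\begin{proof}
Admissible forests index a basis of $\cQ\circ\cF(\cK)$, a forest of $a$ trees being grafted onto $e_a$. The assertions preceding \eqref{Eq: betti} therefore follow from Proposition~\ref{Prop: almost}(i), Theorem~\ref{Thm: minimal model} and Corollary~\ref{Cor: series}.

Lagrange's formula for the equation $G=t+u\,g_\cK(G)$ reads
\[
g_\cQ(G)=g_\cQ(t)+\sum_{k\geqslant1}\frac{u^k}{k!}\Big(\frac{d}{dt}\Big)^{k-1}\big(g_\cQ'(t)\,g_\cK(t)^k\big).
\]
Here $g_\cQ'=1+2t+3t^2$ and $g_\cK=t^5(4+6t+6t^2+3t^3+t^4)$. Taking the coefficient of $t^nu^k$ gives \eqref{Eq: betti}. The polynomial in \eqref{Eq: betti} has degree $4k+2$ and all its coefficients are positive, which gives the stated range for $k\geqslant1$. For $k=0$ the series is $t+t^2+t^3$.
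\end{proof}

The first values of $b_{n,k}$ are as follows.
\[
\begin{array}{c|cccccccccccc}
n&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
k=0&1&1&0&0&0&0&0&0&0&0&0&0\\
k=1&0&0&0&4&14&30&33&25&11&3&0&0\\
k=2&0&0&0&0&0&0&0&80&440&1368&2652&3668\\
k=3&0&0&0&0&0&0&0&0&0&0&0&2240
\end{array}
\]

\begin{remark}
The columns $n\leqslant5$ agree with \cite{MR15}. At $u=-1$, Corollary~\ref{Cor: series} gives
\[
F-F^2+F^3=G+g_\cK(G)=t,
\]
which recovers the formula for the Euler characteristics proved there.
\end{remark}

\begin{defn}
A \emph{homotopy anti-associative algebra} is a complex $V$ together with a morphism of dg operads $\AAs_\infty\to\End_V$.
\end{defn}

Such an algebra has one operation $V^{\ot n}\to V$ for each admissible forest with $n\geqslant2$ leaves. The two forests without vertices give a product and a homotopy for its anti-associativity. There are finitely many operations in each degree. In degrees $0,1,\dots,8$ their numbers are
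\begin{equation}\label{Eq: degrees}
1,\ 1,\ 4,\ 14,\ 30,\ 113,\ 465,\ 1379,\ 4895.
\end{equation}

\section{Minimal models of other nilpotent operads}\label{Sec: others}

\subsection{Nilpotent Lie algebras and nilpotent associative algebras}

Call an algebra \emph{$r$-step nilpotent} if all products of $r+1$ elements vanish. For algebras over a finitely generated binary Koszul operad and $r\geqslant3$, the corresponding operad is a truncation with $c=r-1$. Theorem~\ref{Thm: minimal model} therefore gives its minimal model. We record the generators in two cases.

\begin{prop}
Let $r\geqslant3$. In both statements below, the generators counted by $t^nu^k$, for $n\geqslant2$, have arity $n$ and degree $n-2-k(r-2)$.
\begin{itemize}
\item[(i)] For the symmetric operad of $r$-step nilpotent Lie algebras, the series $F(t,u)$ is determined by
\[
\log(1+F)=t+u\sum_{j>r}(-1)^{j-r-1}\frac{F^j}{j}.
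\]
\item[(ii)] For the nonsymmetric operad of $r$-step nilpotent associative algebras, the coefficient of $t^nu^k$ in $F(t,u)$ is
\[
\frac1n\binom{n+k-1}{k}\binom{n}{rk+1}.
\]
\end{itemize}
\end{prop}

\begin{proof}
By Corollary~\ref{Cor: series}, $G=t+(-1)^{r-1}u\,(\varphi(F)-G)$.

In case (i), $g_\cQ=e^t-1$ and $\varphi=\sum_{j=1}^r(-1)^{j-1}t^j/j$. Substituting $G=\log(1+F)$ gives the equation.

In case (ii), $g_\cQ=t/(1-t)$ and $\varphi=\sum_{j=1}^r(-1)^{j-1}t^j$. Substituting $G=F/(1+F)$ gives
\[
F=t\,\frac{1+F}{1-uF^r}.
\]
By Lagrange inversion, the coefficient of $t^n$ in $F$ is $\frac1n[z^{n-1}](1+z)^n(1-uz^r)^{-n}$, and the formula follows.
\end{proof}

\begin{remark}
In case (ii), $\cD$ is, up to operadic suspension, the suboperad of the $A_\infty$-operad generated by $m_2,\dots,m_r$. The numbers in (ii) are therefore also the Betti numbers of Stasheff's $A_r$-operad \cite{Sta63} in arity $n$ and degree $k(r-2)$. Its homology vanishes in degrees not divisible by $r-2$.
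\end{remark}

\subsection{Totally associative $n$-ary algebras}

The nonsymmetric operad $t\mathcal{A}ss^n_d$ is generated by an $n$-ary operation $\mu$ of degree $d$, with relations $\mu\circ_i\mu=\mu\circ_j\mu$. For odd $d$, it is one-dimensional in arities $1$, $n$, $2n-1$ and zero in all other arities \cite{MR15}, and it is not Koszul \cite{DMR20}.

By Proposition~\ref{Prop: almost}(i), Theorem~\ref{Thm: minimal model} gives its minimal model for every $n$. Let $q(t)$ be the dimension series of its quadratic dual, a partially associative operad. Corollary~\ref{Cor: series} becomes
\[
F=q(G),\qquad G=t+u\,(F-F^n+F^{2n-1}-G).
\]
So all the Betti numbers are determined by $q$. Finding $q$ for general $n$ is a separate open problem \cite{DMR20}, which we do not solve.

\section{From the minimal model to the deformation complex}\label{Sec: def}

\subsection{The deformation complex in all degrees}

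Let $A$ be an anti-associative algebra concentrated in degree $0$. Let $\rho:\AAs_\infty=\cF(\cM)\to\End_A$ be its structure map. We recall the deformation complex of $A$, with the degree convention of \cite{MR15}:
\[
\rC^1(A,A)=\Hom(A,A),\qquad
\rC^m(A,A)=\prod_{n\geqslant2}\Hom\big(\cM(n)_{m-2},\End_A(n)\big)\quad(m\geqslant2).
\]
The coboundary of $\theta\in\rC^1(A,A)$ is $(a,b)\mapsto a\theta(b)-\theta(ab)+\theta(a)b$. For $m\geqslant2$, a cochain $\theta$ extends to a derivation $\tilde\theta:\cF(\cM)\to\End_A$ along $\rho$, and its coboundary is, up to sign, the restriction of $\tilde\theta\partial$ to $\cM$.

Evaluating the trees occurring in $\partial$ on several cochains gives the brackets of the $L_\infty$-algebra that governs deformations of $\rho$ \cite{VdL02,MV09}. Thus the coboundary and all the brackets are determined by \eqref{Eq: differential}. Theorem~\ref{Thm: anti} identifies the underlying spaces.

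\begin{prop}
For every $m\geqslant1$,
\[
\rC^m(A,A)\cong\bigoplus_{\substack{k\geqslant0\\ 3k+1\leqslant m\leqslant7k+3}}\Hom\big(A^{\ot(m+k)},A\big)^{\oplus\, b_{m+k,k}}.
\]
\end{prop}

\begin{proof}
A generator of arity $n$ and degree $n-2-k$ contributes to $\rC^m$ exactly when $n=m+k$. The condition $4k+1\leqslant n\leqslant8k+3$ then becomes $3k+1\leqslant m\leqslant7k+3$. For $m=1$, use $b_{1,0}=1$.
\end{proof}

The first three terms are $\Hom(A^{\ot m},A)$ for $m=1,2,3$. The next four are
\begin{gather*}
\rC^4=\Hom(A^{\ot5},A)^{\oplus4},\qquad
\rC^5=\Hom(A^{\ot6},A)^{\oplus14},\qquad
\rC^6=\Hom(A^{\ot7},A)^{\oplus30},\\
\rC^7=\Hom(A^{\ot8},A)^{\oplus33}\oplus\Hom(A^{\ot9},A)^{\oplus80}.
\end{gather*}

\subsection{An example}

The smallest nonzero algebra already detects every generator of the model.

\begin{exam}
Let $A=\bfk$ with the zero product. Then $\rho$ vanishes on $\cM$. Every tree occurring in $\partial(\cM)$ has at least two vertices, so $\tilde\theta\partial$ vanishes on $\cM$ for every cochain $\theta$. The coboundary on $\rC^1$ vanishes as well. Hence
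\[
\dim\rH^m(A,A)=\sum_{k\geqslant0} b_{m+k,k}.
\]
By \eqref{Eq: degrees}, for $m=1,2,\dots,10$ these dimensions are
\[
1,\ 1,\ 1,\ 4,\ 14,\ 30,\ 113,\ 465,\ 1379,\ 4895.
\]
The intervals $[3k+1,7k+3]$ cover all positive integers, so $\rH^m(A,A)\neq0$ for every $m\geqslant1$. By contrast, the complex built from the quadratic dual of $\AAs$ is zero in all degrees $m\geqslant4$.
\end{exam}

\end{document}
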